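\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\asy}{\mathrm{a}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Quasi-potential of the weakly asymmetric exclusion process]
{A short derivation of the quasi-potential of the boundary driven
weakly asymmetric exclusion process and of its asymmetric limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertini, Gabrielli and Landim identified the quasi-potential of the
boundary driven weakly asymmetric exclusion process with the functional
of Enaud and Derrida. They also showed that it $\Gamma$-converges, for
strong asymmetry, to the functional of Derrida, Lebowitz and Speer. We
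give a simpler proof of both results. The nonlocal part of the free
energy is convex and has a Lipschitz gradient. Convexity yields the time
reversal identity directly for every path of finite cost, and the
Lipschitz bound yields the optimal path by a contraction argument. We
need neither the density of smooth paths nor the transformation of the
adjoint dynamics into the Burgers equation. In the asymmetric limit we
obtain uniform convergence with an explicit rate.
\end{abstract}

\maketitle

\section{Introduction}

A lattice gas in contact with two different reservoirs settles in a
stationary state which carries a current. The role of the free energy is
then played by the large deviations functional of the density profile.
This functional is typically nonlocal, and it can be characterized as a
quasi-potential: the least dynamical cost of creating a given profile out
of the stationary one. See \cite{mft} for a review.

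The weakly asymmetric exclusion process on an interval is among the few
models for which this cost is known. Let $E$ be the external field and
$E_0>0$ the value at which the field balances the reservoirs. For $E<E_0$
the quasi-potential $V_E$ equals
\begin{equation}\label{intro}
S_E(\rho)=\int_{-1}^1\big\{\rho\log\rho+(1-\rho)\log(1-\rho)\big\}\,du
+\Lambda(\rho)\;,
\end{equation}
where $\Lambda(\rho)$ is a supremum over increasing trial functions. The
maximizer $\Phi(\rho)$ solves a nonlinear boundary value problem. The
formula was found with the matrix method by Derrida, Lebowitz and Speer
\cite{dls2} for $E=0$, and by Enaud and Derrida \cite{de} in the presence
of a field. Bertini, Gabrielli and Landim \cite{bgl} proved that
$V_E=S_E$ for all $E\le E_0$. They also proved that, as $E\to-\infty$,
$S_E$ $\Gamma$-converges to the free energy of the asymmetric exclusion
process computed in \cite{dls3}. Our purpose is to simplify the proof of
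these results.

The argument of \cite{bgl} follows the scheme of \cite{bdgjl2,bdgjl3},
which was later adapted to the case $E>E_0$ in \cite{burgers} and to weak
contact with the reservoirs in \cite{bel}. Formal derivations by changes
of variables are given in \cite{tkl,ss}. In \cite{bgl} the computations
are done on smooth paths. For the bound $V_E\ge S_E$ one therefore needs
the theorem of \cite{blm} by which paths of finite cost are approximated,
together with their cost, by smooth ones. One also has to differentiate
$\Phi$ along a path. For the bound $V_E\le S_E$ one builds a classical
solution of the adjoint hydrodynamic equation from a solution of the
viscous Burgers equation. This takes a long computation, a maximum
principle and a continuation argument. The proof is completed by the
uniform relaxation of the Burgers equation in $C^3$ and by the
compactness of the level sets of the rate function.

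None of these ingredients is used here. We observe instead that $\Lambda$
is convex, that $-\Phi$ is its gradient, and that $\Phi$ is Lipschitz
from $L^2$ to $H^1$. A convex functional can be differentiated along a
rough path by squeezing its increments between two supporting
hyperplanes. This gives one identity, \eqref{om} below, for all paths of
finite cost, and $V_E\ge S_E$ follows by dropping a square. Since $\Phi$
is Lipschitz, the adjoint equation is a Lipschitz perturbation of the
heat equation and can be solved from any initial profile. The same
identity gives the cost of the reversed solution and forces the solution
to approach the stationary profile, whence $V_E\le S_E$. The only input
from parabolic theory is the weak solvability of the linear heat
equation.

Several ideas are borrowed. The adjoint equation and the time reversal
identity come from macroscopic fluctuation theory \cite{bdgjl2,mft}; for
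smooth paths the identity is \cite[Lemma 4.5]{bgl}. The algebra in
Lemma~\ref{l:hj}, the linear interpolation near the stationary profile,
and the use of concavity and of Jensen's inequality in the static problem
are taken from \cite{bdgjl3,bgl}. Lemma~\ref{l:cost} is the usual
representation of the cost, see \cite{blm}. The chain rule for convex
functionals is classical \cite{br,al}, and chain rules for the free
energy are a familiar tool in the large deviations of systems with a
gradient flow structure \cite{adpz,kjz,ban}. We prove below what we use
of all this.

\section{Notation and Results}

Fix $0<\rho_-<\rho_+<1$. For $a\in[0,1]$ and $x\in\bb R$ let
\[
\chi(a)=a(1-a)\;,\qquad s(a)=a\log a+(1-a)\log(1-a)\;,\qquad
f(x)=\frac{e^x}{1+e^x}\;.
\]
Thus $s''=1/\chi$, $f$ is the inverse of $s'$, and $f'=\chi(f)$. Put
$\varphi_\pm=s'(\rho_\pm)$ and $E_0=(\varphi_+-\varphi_-)/2$. We write
$\<\cdot,\cdot\>$ and $\|\cdot\|$ for the scalar product and the norm of
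$L^2=L^2(-1,1)$, and $\iint$ for the integral over
$\Omega_T=(0,T)\times(-1,1)$. Space derivatives are denoted by $\nabla$
or by a prime. The set of profiles $\mc M=\{\rho\in L^2:0\le\rho\le1\}$
carries the weak topology of $L^2$, which on $\mc M$ is that of weak
convergence of measures. Constants $C$ depend only on $E$ and $\rho_\pm$.

\subsection*{The hydrodynamic equation}

In the diffusive limit the density of the process with field $E$ evolves
by
\[
\partial_t\rho+\nabla\mc J(\rho)=0\;,\qquad \rho_t(\pm1)=\rho_\pm\;,
\qquad\text{where}\quad
\mc J(\rho)=-\frac12\nabla\rho+\frac E2\chi(\rho)\;.
\]
A stationary profile $\bar\rho=\bar\rho_E$ satisfies, for some constant
$J_E$,
\begin{equation}\label{stat}
\bar\rho'-E\chi(\bar\rho)=-J_E\;,\qquad\bar\rho(\pm1)=\rho_\pm\;.
\end{equation}
The equation is autonomous, so $\bar\rho'>0$, and the boundary conditions
amount to $\int_{\rho_-}^{\rho_+}[E\chi(r)-J_E]^{-1}dr=2$. This integral
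increases from $0$ to $\infty$ as $J_E$ goes from $-\infty$ to
$\min_{[\rho_-,\rho_+]}E\chi$. Hence $J_E$ and $\bar\rho$ exist and are
unique. Let $\bar\varphi=s'(\bar\rho)$. Since
$\bar\varphi'=E-J_E/\chi(\bar\rho)$ has average $E_0$, we have $J_E<0$
and $\bar\varphi'>0\vee E$ if $E<E_0$, while $\bar\varphi'\equiv E_0$ if
$E=E_0$.

\subsection*{The dynamical rate function}

Let $\gamma\in\mc M$ and let $\pi$ be a path in the Skorohod space
$D([0,T];\mc M)$. Its energy is
\[
\mc Q(\pi)=\sup_{H\in C_c^\infty(\Omega_T)}
\iint\Big\{\pi\nabla H-\frac12\chi(\pi)H^2\Big\}\;.
\]
Let $C_0^{1,2}$ consist of the functions in
$C^{1,2}(\overline{\Omega_T})$ which vanish at $u=\pm1$. For $H$ in this
space set
\begin{align*}
\ell(H)={}&\<\pi_T,H_T\>-\<\gamma,H_0\>
-\iint\Big\{\pi\,\partial_tH+\frac12\pi\Delta H
+\frac E2\chi(\pi)\nabla H\Big\}\\
&+\frac12\int_0^T\big\{\rho_+\nabla H_t(1)-\rho_-\nabla H_t(-1)\big\}\,dt\;.
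\end{align*}
The cost of $\pi$ is $I_T(\pi|\gamma)=\infty$ if $\mc Q(\pi)=\infty$, and
otherwise
\[
I_T(\pi|\gamma)=\sup_{H\in C_0^{1,2}}
\Big\{\ell(H)-\frac12\iint\chi(\pi)(\nabla H)^2\Big\}\;.
\]
This is the rate function of the empirical density \cite{blm}. We use
only its definition.

\subsection*{The quasi-potential}

For $\rho\in\mc M$ let
\[
V_E(\rho)=\inf\big\{I_T(\pi|\bar\rho):\ T>0,\ \pi\in D([0,T];\mc M),\
\pi_T=\rho\big\}\;.
\]
Its relation with the invariant measure is the subject of \cite{bg,far}.

For $E<E_0$ let $\mc F_E$ be the set of $\varphi\in C^1([-1,1])$ with
Lipschitz derivative such that $\varphi(\pm1)=\varphi_\pm$ and
$\varphi'>0\vee E$. If $E\ne0$, set
\begin{gather*}
g_E(p)=\frac1E\big[p\log p-(p-E)\log(p-E)\big]\;,\qquad p>0\vee E\;,\\
A_E=\log(-J_E)+\frac12\int_{\rho_-}^{\rho_+}
\frac1{E\chi(r)}\log\Big[1-\frac{E\chi(r)}{J_E}\Big]dr\;,
\end{gather*}
and let $g_0(p)=1+\log p$, $A_0=1+\log[(\rho_+-\rho_-)/2]$. Define
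\begin{gather*}
\mc G_E(\rho,\varphi)=\int_{-1}^1\big\{s(\rho)+(1-\rho)\varphi
-\log(1+e^\varphi)+g_E(\varphi')-A_E\big\}\,du\;,\\
S_E(\rho)=\sup_{\varphi\in\mc F_E}\mc G_E(\rho,\varphi)\;.
\end{gather*}
The corresponding Euler--Lagrange equation, understood almost everywhere,
is
\begin{equation}\label{el}
\frac{\varphi''}{\varphi'(\varphi'-E)}+\frac1{1+e^\varphi}=\rho\;.
\end{equation}
For $E=E_0$ set $S_{E_0}(\rho)=\int_{-1}^1s(\rho|\bar\rho)\,du$, where
$s(a|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}\ge0$.

The following is \cite[Theorem 2.3]{bgl}.

\begin{theorem}\label{t:main}
Let $E\le E_0$.
\begin{enumerate}
\item[(i)] On $\mc M$, $S_E$ is convex, lower semicontinuous and bounded.
\item[(ii)] If $E<E_0$ and $\rho\in\mc M$, equation \eqref{el} has
exactly one solution $\Phi(\rho)$ in $\mc F_E$. It is the only maximizer
of $\mc G_E(\rho,\cdot)$, so that $S_E(\rho)=\mc G_E(\rho,\Phi(\rho))$.
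\item[(iii)] $V_E(\rho)=S_E(\rho)$ for every $\rho\in\mc M$.
\end{enumerate}
\end{theorem}

\subsection*{The asymmetric limit}

Let $\bar\rho_\asy$ be the point of $[\rho_-,\rho_+]$ where $\chi$ is
largest, and let $A_\asy=\log\chi(\bar\rho_\asy)$. Let $\mc F_\asy$ be
the set of $\varphi\in C^1([-1,1])$ with $\varphi(\pm1)=\varphi_\pm$ and
$\varphi'>0$. The functional of \cite{dls3} is
$S_\asy(\rho)=\sup_{\varphi\in\mc F_\asy}\mc G_\asy(\rho,\varphi)$, where
\[
\mc G_\asy(\rho,\varphi)=\int_{-1}^1\big\{s(\rho)+(1-\rho)\varphi
-\log(1+e^\varphi)-A_\asy\big\}\,du\;.
\]
Let $\overline{\mc F}_\asy$ be the set of nondecreasing right continuous
functions from $[-1,1)$ to $[\varphi_-,\varphi_+]$. By Helly's theorem it
is a compact convex subset of $L^2$. We regard $\varphi(-1)-\varphi_-$ as
an atom of $d\varphi$ at $-1$. Then
$\int G\,d\varphi=-\<G',\varphi-\varphi_-\>$ for $G\in C^1([-1,1])$ with
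$G(1)=0$. Hence $L^2$ convergence in $\overline{\mc F}_\asy$ is the same
as the weak convergence of $d\varphi$ on $[-1,1)$ used in \cite{bgl}.

The next statement contains \cite[Theorems 2.4 and 2.6]{bgl}. For $E<0$
set
\[
\delta_E=2\,k(E_0/|E|)\;,\qquad k(x)=(1+x)\log(1+x)-x\log x\;,
\]
so that $\delta_E=O(|E|^{-1}\log|E|)$ as $E\to-\infty$.

\begin{theorem}\label{t:asy}
Let $E<0$.
\begin{enumerate}
\item[(i)] We have $\sup_{\mc M}|S_E-S_\asy|\le\delta_E$. In particular,
$S_E$ $\Gamma$-converges to $S_\asy$ in $\mc M$ as $E\to-\infty$.
\item[(ii)] For $\rho\in\mc M$, the functional $\mc G_\asy(\rho,\cdot)$
has a unique maximizer $\phi$ in $\overline{\mc F}_\asy$, and
$S_\asy(\rho)=\mc G_\asy(\rho,\phi)$. The solution $\phi_E\in\mc F_E$ of
\eqref{el} satisfies $\|\phi_E-\phi\|^2\le2\delta_E/\kappa$, where
$\kappa=\chi(\rho_-)\wedge\chi(\rho_+)$.
\end{enumerate}
\end{theorem}

\section{The nonequilibrium free energy}

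This section contains the proof of the first two items of
Theorem~\ref{t:main} and the properties of $\Phi$ needed for the third.
We solve \eqref{el} by shooting, in the variable $q=g_E'(\varphi')$ which
serves in \cite{bgl} to prove uniqueness.

\begin{lemma}\label{l:phi}
Let $E<E_0$. Item (ii) of Theorem~\ref{t:main} holds, and for
$\rho,\tilde\rho\in\mc M$
\begin{equation}\label{lip}
0<\nabla\Phi(\rho)\le C\;,\qquad
\|\nabla\Phi(\rho)-\nabla\Phi(\tilde\rho)\|\le C\|\rho-\tilde\rho\|\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $g_E''(p)=-1/[p(p-E)]$, equation \eqref{el} reads
\begin{equation}\label{elq}
q'=1-f(\varphi)-\rho\;,\qquad q=g_E'(\varphi')\;.
\end{equation}
The function $g_E'$ is a decreasing bijection from $(0\vee E,\infty)$ to
$(0,\infty)$. Its inverse is $P(q)=E/(1-e^{-Eq})$, or $P(q)=1/q$ if
$E=0$.

\smallskip\noindent\emph{Existence.}
Let $b=g_E'(E_0)$. As $P$ is not integrable at $0$, we can fix
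$q_0\in(0,b)$ with $\int_0^1P(q_0+r)\,dr>2E_0$. Consider the Cauchy
problem
\[
\varphi'=P(q\vee q_0)\;,\quad q'=1-f(\varphi)-\rho\;,\qquad
\varphi(-1)=\varphi_-\;,\quad q(-1)=a\;.
\]
The right hand sides are bounded, measurable in $u$ and globally
Lipschitz in $(\varphi,q)$. There is thus a unique solution on $[-1,1]$,
and it depends continuously on $a$. Since $|q'|\le1$, we have
$\varphi'\ge E_0$ if $a=b-2$ and $\varphi'\le E_0$ if $a=b+2$. Some $a$
therefore gives $\varphi(1)=\varphi_-+2E_0=\varphi_+$.

For this solution $q>q_0$ everywhere. Indeed, $q(v)\le q_0$ would imply
$q(u)\vee q_0\le q_0+|u-v|$ for all $u$, and then
$2E_0=\int_{-1}^1\varphi'\,du\ge\int_0^1P(q_0+r)\,dr$, against the choice
of $q_0$. Hence $\varphi'=P(q)$, so $\varphi$ belongs to $\mc F_E$,
solves \eqref{elq}, and satisfies $\varphi'\le P(q_0)$.

\smallskip\noindent\emph{Maximality and uniqueness.}
Let $\varphi\in\mc F_E$ be any solution, and let
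$\varphi+\zeta\in\mc F_E$ with $\zeta\ne0$. By the strict concavity of
$g_E$ and of $x\mapsto-\log(1+e^x)$, and by \eqref{elq},
\[
\mc G_E(\rho,\varphi+\zeta)-\mc G_E(\rho,\varphi)
<\<1-\rho-f(\varphi),\zeta\>+\<q,\zeta'\>=0\;.
\]
So every solution is the unique maximizer.

\smallskip\noindent\emph{Lipschitz bound.}
Let $(\varphi,q)$ and $(\tilde\varphi,\tilde q)$ correspond to $\rho$ and
$\tilde\rho$, and put $\zeta=\varphi-\tilde\varphi$. On
$(0\vee E,P(q_0)]$ we have $g_E''\le-c$ for some $c>0$. By \eqref{elq}
and the monotonicity of $f$,
\[
c\|\zeta'\|^2\le-\<q-\tilde q,\zeta'\>
=-\<f(\varphi)-f(\tilde\varphi),\zeta\>-\<\rho-\tilde\rho,\zeta\>
\le\|\rho-\tilde\rho\|\,\|\zeta\|\;.
\]
Poincar\'e's inequality concludes the proof.
\end{proof}

For $E=E_0$ we define $\Phi(\rho)=\bar\varphi$ for all $\rho$, and recall
that $\bar\varphi'\equiv E_0$ in this case. Then, for every $E\le E_0$,
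the bounds \eqref{lip} hold and $\varphi=\Phi(\rho)$ satisfies
\begin{equation}\label{el2}
\varphi''+(1-\rho-F)\,\varphi'(\varphi'-E)=0\;,\qquad F=f(\varphi)\;.
\end{equation}
As in \eqref{intro}, let $\Lambda(\rho)=S_E(\rho)-\int_{-1}^1s(\rho)\,du$.
We have
\begin{equation}\label{sub}
\Lambda(\tilde\rho)-\Lambda(\rho)\ge-\<\Phi(\rho),\tilde\rho-\rho\>\;,
\qquad\rho,\tilde\rho\in\mc M\;.
\end{equation}
For $E<E_0$ this is the inequality
$S_E(\tilde\rho)\ge\mc G_E(\tilde\rho,\Phi(\rho))$, and for $E=E_0$ it
holds with equality.

\begin{proof}[Proof of Theorem~\ref{t:main} (i)]
Since $\varphi_-\le\Phi\le\varphi_+$, \eqref{sub} shows that $\Lambda$ is
Lipschitz for the $L^2$ norm, hence bounded on $\mc M$. It also exhibits
$\Lambda$ as a supremum of affine functionals. Thus $S_E$ is bounded,
convex and continuous for the $L^2$ norm. The last two properties imply
weak lower semicontinuity.
\end{proof}

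\begin{lemma}\label{l:min}
Let $E\le E_0$. If $\rho\in\mc M$ and $f(\Phi(\rho))=\rho$, then
$\rho=\bar\rho$. Moreover, $S_E\ge0$ and $S_E(\bar\rho)=0$.
\end{lemma}

\begin{proof}
For $F=f(\varphi)$ we have
\[
\big[F'-E\chi(F)\big]'
=\chi(F)\big[\varphi''+(1-2F)\varphi'(\varphi'-E)\big]\;.
\]
So \eqref{el2} holds with $\rho=F$ exactly when $F$ is stationary. This
proves the first claim and shows that $\Phi(\bar\rho)=\bar\varphi$.

The second claim is clear for $E=E_0$. For $E<E_0$ it follows once we
show that $\mc G_E(\rho,\bar\varphi)=\int_{-1}^1s(\rho|\bar\rho)\,du$. In
view of the identity
\begin{equation}\label{rel}
s(a)+(1-a)x-\log(1+e^x)=s(a|f(x))+\log\chi(f(x))\;,
\end{equation}
we have to check that $\log\chi(\bar\rho)+g_E(\bar\varphi')$ has average
$A_E$. For $E=0$ this function equals $1+\log\bar\rho'=A_0$. For $E\ne0$,
by \eqref{stat}, it equals
\[
\log(-J_E)+\frac{\bar\rho'}{E\chi(\bar\rho)}
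\log\Big[1-\frac{E\chi(\bar\rho)}{J_E}\Big]\;,
\]
and it suffices to substitute $r=\bar\rho(u)$.
\end{proof}

The next lemma is the Hamilton--Jacobi equation of
\cite[Lemma 4.3]{bgl}, written so that $\rho$ may take the values $0$
and $1$.

\begin{lemma}\label{l:hj}
Let $E\le E_0$, let $\rho\in\mc M$ with $\rho-\bar\rho\in H_0^1$, and put
$\varphi=\Phi(\rho)$. Then
$\<\rho'-\chi(\rho)\varphi',\varphi'-E\>=0$.
\end{lemma}

\begin{proof}
With $F=f(\varphi)$ we have $F'=\chi(F)\varphi'$ and
$\chi(\rho)-\chi(F)=(\rho-F)(1-\rho-F)$. Hence
\[
\rho'-\chi(\rho)\varphi'=(\rho-F)'-(\rho-F)(1-\rho-F)\varphi'\;.
\]
Multiply by $\varphi'-E$ and integrate by parts, using
$\rho-F\in H_0^1$. The result is the scalar product of $F-\rho$ with the
left hand side of \eqref{el2}.
\end{proof}

\section{The quasi-potential}

We now prove that $V_E=S_E$, for a fixed $E\le E_0$. A pair $(\pi,j)$ of
real functions on $\Omega_T$ is called a \emph{flow} if
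\[
\pi-\bar\rho\in L^2(0,T;H_0^1)\;,\qquad j\in L^2(\Omega_T)\;,\qquad
\partial_t\pi+\nabla j=0
\]
in the sense of distributions. We use two textbook facts, see
\cite[Chapters 1 and 3]{lm}. First, the density $\pi$ of a flow has a
version in $C([0,T];L^2)$, which we always choose, and
\begin{equation}\label{parts}
\<\pi_T,H_T\>-\<\pi_0,H_0\>-\iint\pi\,\partial_tH=\iint j\,\nabla H\;,
\qquad H\in C_0^{1,2}\;.
\end{equation}
Second, the linear heat equation is well posed: given $\pi_0\in L^2$ and
$w\in L^2(\Omega_T)$, there is exactly one flow starting from $\pi_0$
with $j=-\frac12\nabla\pi+w$. If $\tilde\pi$ corresponds to $\tilde w$
and to the same initial profile, the energy inequality gives
\begin{equation}\label{heat}
\sup_{t\le T}\|\pi_t-\tilde\pi_t\|^2\le\iint(w-\tilde w)^2\;.
\end{equation}

For $0\le\pi\le1$ let $\|w\|_\pi^2=\iint w^2/\chi(\pi)$, with $0/0=0$ and
$a/0=\infty$ for $a>0$. Denote by $(\cdot,\cdot)_\pi$ the associated
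scalar product. A flow is \emph{admissible} if $0\le\pi\le1$ and both
$\|\nabla\pi\|_\pi$ and $\|j\|_\pi$ are finite. Admissibility is
preserved by the time reversal
$(\pi_t,j_t)\mapsto(\pi_{T-t},-j_{T-t})$ and by concatenation of flows
with matching endpoints.

\begin{lemma}\label{l:cost}
If $(\pi,j)$ is admissible, then
$I_T(\pi|\pi_0)\le\frac12\|j-\mc J(\pi)\|_\pi^2$. Conversely, if
$I_T(\pi|\gamma)<\infty$, then $\pi_0=\gamma$ and equality holds for some
$j$ such that $(\pi,j)$ is admissible.
\end{lemma}

\begin{proof}
By the Riesz theorem in $L^2(\chi(\pi)\,du\,dt)$, the energy $\mc Q(\pi)$
is finite if and only if $\pi$ has a weak space derivative with
$\|\nabla\pi\|_\pi<\infty$. In that case an integration by parts gives
\begin{equation}\label{ell}
\begin{split}
\ell(H)={}&\<\pi_T,H_T\>-\<\gamma,H_0\>
-\iint\big\{\pi\,\partial_tH+\mc J(\pi)\nabla H\big\}\\
&+\frac12\int_0^T\big\{[\rho_+-\pi_t(1)]\nabla H_t(1)
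-[\rho_--\pi_t(-1)]\nabla H_t(-1)\big\}\,dt\;.
\end{split}
\end{equation}
For an admissible flow and $\gamma=\pi_0$, \eqref{parts} turns this into
$\ell(H)=\iint[j-\mc J(\pi)]\nabla H$. The first claim follows by
completing the square.

If $I_T(\pi|\gamma)<\infty$, the Riesz theorem provides $w$ such that
$\ell(H)=\iint w\nabla H$ and $\frac12\|w\|_\pi^2=I_T(\pi|\gamma)$. Put
$j=\mc J(\pi)+w$, so that $\|j\|_\pi<\infty$. In \eqref{ell} take
$H=a(t)(u-1)[(1+u)/2]^n$ with $a\in C^1([0,T])$ and $n\ge2$. Then
$\nabla H_t(1)=a(t)$ and $\nabla H_t(-1)=0$. As $n\to\infty$, $H$ and
$\partial_tH$ vanish uniformly and $\nabla H$ vanishes in
$L^2(\Omega_T)$. Hence $\pi_t(1)=\rho_+$ for a.e.\ $t$, and in the same
way $\pi_t(-1)=\rho_-$.

Now \eqref{ell} says that \eqref{parts} holds with $\gamma$ in place of
$\pi_0$. Thus $(\pi,j)$ is a flow, and the continuous version of $\pi$
equals $\gamma$ at time $0$ and $\pi_T$ at time $T$. By right continuity
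it also coincides with $\pi$ on $[0,T)$.
\end{proof}

We next state the chain rule for convex functionals in the form we need.

\begin{lemma}\label{l:chain}
Let $(\pi,j)$ be a flow, $U\in C([0,T])$ and $\xi\in L^2(0,T;H_0^1)$.
Assume that $U(r)-U(t)\ge\<\xi_t,\pi_r-\pi_t\>$ for a.e.\ $t$ and all
$r$. Then $U(T)-U(0)=\iint j\,\nabla\xi$.
\end{lemma}

\begin{proof}
For $h>0$ let $j_t^h=h^{-1}\int_t^{t+h}j_r\,dr$, so that
$\pi_{t+h}-\pi_t=-h\nabla j_t^h$. The hypothesis at times $t$ and $t+h$
gives, for a.e.\ $t$,
\[
\<\nabla\xi_t,j_t^h\>\le\frac{U(t+h)-U(t)}h\le\<\nabla\xi_{t+h},j_t^h\>\;.
\]
Integrate over $[0,T-h]$ and let $h\downarrow0$. The middle term tends to
$U(T)-U(0)$. The other two tend to $\iint j\,\nabla\xi$, because
translations are continuous in $L^2$.
\end{proof}

To apply this lemma to $S_E$ we cut off the singularity of $s''$. For
$0<\epsilon<\chi(\rho_-)\wedge\chi(\rho_+)$ let
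\[
s_\epsilon(a)=s(1/2)+\int_{1/2}^a\frac{a-r}{\chi(r)\vee\epsilon}\,dr\;,
\qquad
S^\epsilon(\rho)=\int_{-1}^1s_\epsilon(\rho)\,du+\Lambda(\rho)\;.
\]
The function $s_\epsilon\in C^2([0,1])$ is convex, satisfies
$s_\epsilon'(\rho_\pm)=\varphi_\pm$, and increases boundedly to $s$ as
$\epsilon\downarrow0$. Let $(\pi,j)$ be a flow with $0\le\pi\le1$. Then
$U(t)=S^\epsilon(\pi_t)$ is continuous, and
$\xi_t=s_\epsilon'(\pi_t)-\Phi(\pi_t)$ belongs to $L^2(0,T;H_0^1)$ by
\eqref{lip}. By \eqref{sub} and the convexity of $s_\epsilon$,
Lemma~\ref{l:chain} applies and gives
\begin{equation}\label{chain}
S^\epsilon(\pi_T)-S^\epsilon(\pi_0)
=\iint j\,\Big\{\frac{\nabla\pi}{\chi(\pi)\vee\epsilon}
-\nabla\Phi(\pi)\Big\}\;.
\end{equation}

Define the adjoint current by
\[
\mc J^*(\rho)=-\frac12\nabla\rho
+\chi(\rho)\Big[\nabla\Phi(\rho)-\frac E2\Big]\;.
\]
Both inequalities between $V_E$ and $S_E$ come from the following
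identity.

\begin{lemma}\label{l:om}
For every admissible flow,
\begin{equation}\label{om}
\frac12\|j-\mc J(\pi)\|_\pi^2
=S_E(\pi_T)-S_E(\pi_0)+\frac12\|j+\mc J^*(\pi)\|_\pi^2\;.
\end{equation}
\end{lemma}

\begin{proof}
Omitting the argument $\pi$, we have
\begin{equation}\label{sum}
\mc J+\mc J^*=-(\nabla\pi-\chi\nabla\Phi)\;,\qquad
\mc J-\mc J^*=-\chi\,(\nabla\Phi-E)\;.
\end{equation}
By admissibility, $j$ and $\nabla\pi$ vanish a.e.\ on $\{\chi=0\}$ and
$j\nabla\pi/\chi$ is integrable. Dominated convergence in \eqref{chain}
thus gives $S_E(\pi_T)-S_E(\pi_0)=-(j,\mc J+\mc J^*)_\pi$. By
Lemma~\ref{l:hj}, applied at almost every time, the two functions in
\eqref{sum} are orthogonal for $(\cdot,\cdot)_\pi$. In other words,
$\|\mc J\|_\pi=\|\mc J^*\|_\pi$. It remains to expand the squares in
\eqref{om}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: the inequality $V_E\ge S_E$]
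If $I_T(\pi|\bar\rho)<\infty$, Lemmata~\ref{l:cost}, \ref{l:om} and
\ref{l:min} give
$I_T(\pi|\bar\rho)\ge S_E(\pi_T)-S_E(\bar\rho)=S_E(\pi_T)$.
\end{proof}

The last term in \eqref{om} vanishes on the time reversal of a solution
to the adjoint equation $\partial_t\rho^*+\nabla\mc J^*(\rho^*)=0$. We
now solve this equation.

\begin{lemma}\label{l:adj}
For each $\rho\in\mc M$ there is a path $\rho^*:[0,\infty)\to\mc M$ with
$\rho_0^*=\rho$ such that $(\rho^*,\mc J^*(\rho^*))$ is an admissible
flow on every interval $[0,T]$.
\end{lemma}

\begin{proof}
For $v\in L^2$ let $\hat v=(v\vee0)\wedge1$ and
$B(v)=\chi(\hat v)[\nabla\Phi(\hat v)-E/2]$. By \eqref{lip},
$|B(v)|\le C\chi(\hat v)$ and $B:L^2\to L^2$ is Lipschitz, say with
constant $L$. To $v\in C([0,\tau];L^2)$ associate the density $\pi$ of
the flow with $\pi_0=\rho$ and current $-\frac12\nabla\pi+B(v)$. By
\eqref{heat} this map is a contraction if $\tau L^2<1$. Since $\tau$ does
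not depend on the initial datum, we can iterate. We obtain $\rho^*$ on
$[0,\infty)$ such that $(\rho^*,j)$, with
$j=-\frac12\nabla\rho^*+B(\rho^*)$, is a flow on every $[0,T]$.

The function $a\mapsto\frac12(a-\hat a)^2$ is convex, with derivative
$a-\hat a$. We may therefore apply Lemma~\ref{l:chain} to
$\xi=\rho^*-\hat\rho^*$ and $U(t)=\frac12\|\xi_t\|^2$. Where
$\rho^*\notin[0,1]$ we have $\nabla\xi=\nabla\rho^*$ and $B(\rho^*)=0$,
and elsewhere $\nabla\xi=0$ a.e. Hence
$U(T)=-\frac12\iint(\nabla\xi)^2\le0$ for all $T$. This shows that
$0\le\rho^*\le1$ and $j=\mc J^*(\rho^*)$.

Finally, \eqref{chain} gives
\[
\frac12\iint\frac{(\nabla\rho^*)^2}{\chi(\rho^*)\vee\epsilon}
=S^\epsilon(\rho)-S^\epsilon(\rho_T^*)
+\iint\Big\{\frac{B(\rho^*)\nabla\rho^*}{\chi(\rho^*)\vee\epsilon}
-j\,\nabla\Phi(\rho^*)\Big\}\;.
\]
The right hand side is bounded uniformly in $\epsilon$, because
$|B(\rho^*)|\le C\chi(\rho^*)$ and $\nabla\rho^*,j\in L^2(\Omega_T)$. By
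monotone convergence $\|\nabla\rho^*\|_{\rho^*}$ is finite, and then so
is $\|j\|_{\rho^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: the inequality $V_E\le S_E$]
Fix $\rho\in\mc M$ and take $\rho^*$ from Lemma~\ref{l:adj}. For $T>0$
the pair $\pi_t=\rho_{T-t}^*$, $j=-\mc J^*(\pi)$ is an admissible flow
from $\rho_T^*$ to $\rho$. By \eqref{sum}, \eqref{om} and
Lemma~\ref{l:min},
\begin{equation}\label{rev}
\frac12\|j-\mc J(\pi)\|_\pi^2
=\frac12\|\nabla\pi-\chi(\pi)\nabla\Phi(\pi)\|_\pi^2
=S_E(\rho)-S_E(\rho_T^*)\le S_E(\rho)\;.
\end{equation}
Since $\chi\le1$ and $T$ is arbitrary,
$\int_0^\infty\|\nabla\rho_t^*-\chi(\rho_t^*)\nabla\Phi(\rho_t^*)\|^2dt$
is finite. We can thus choose times $T_n>0$ such that
$\gamma_n=\rho_{T_n}^*$ satisfies
\[
\gamma_n-\bar\rho\in H_0^1\;,\qquad
\|\nabla\gamma_n-\chi(\gamma_n)\nabla\Phi(\gamma_n)\|\to0\;.
\]
By \eqref{lip} the sequence $\gamma_n$ is bounded in $H^1$. Passing to a
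subsequence, it converges uniformly to some $\gamma\in\mc M$. By
\eqref{lip} again, $\nabla\gamma_n\to\chi(\gamma)\nabla\Phi(\gamma)$ in
$L^2$. Therefore $\gamma_n\to\gamma$ in $H^1$, and $\gamma$ solves the
Cauchy problem $y'=\chi(y)\nabla\Phi(\gamma)$, $y(-1)=\rho_-$. So does
$f(\Phi(\gamma))$. Hence $\gamma=f(\Phi(\gamma))$, and $\gamma=\bar\rho$
by Lemma~\ref{l:min}.

Join $\bar\rho$ to $\gamma_n$ in unit time by the flow
\[
\pi_t^n=\bar\rho+t(\gamma_n-\bar\rho)\;,\qquad
j^n(u)=\frac{J_E}2-\int_{-1}^u(\gamma_n-\bar\rho)\,dv\;.
\]
For large $n$, $\chi(\pi^n)$ is bounded below uniformly in $n$. The flow
is then admissible and, as $\mc J(\bar\rho)=J_E/2$,
\[
\|j^n-\mc J(\pi^n)\|_{\pi^n}^2\le C\|\gamma_n-\bar\rho\|_{H^1}^2\;.
\]
Follow this flow by the one in \eqref{rev} with $T=T_n$.
Lemma~\ref{l:cost} gives
$V_E(\rho)\le C\|\gamma_n-\bar\rho\|_{H^1}^2+S_E(\rho)$, and we let
$n\to\infty$.
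\end{proof}

\section{The asymmetric limit}

For $E<0$ the functionals $\mc G_E$ and $\mc G_\asy$ differ by a constant
and by a uniformly small term. The constant need not be computed, because
$S_E$ and $S_\asy$ both have minimum zero.

\begin{proof}[Proof of Theorem~\ref{t:asy} (i)]
For $E<0$ the set $\mc F_E\subset\mc F_\asy$ is dense in
$\overline{\mc F}_\asy$ for the $L^2$ norm. Indeed, given
$\varphi\in\overline{\mc F}_\asy$, set it equal to $\varphi_\pm$ near
$\pm1$, mollify, and take a convex combination with the affine element of
$\mc F_E$. Since $\mc G_\asy(\rho,\cdot)$ is continuous on $L^2$,
\begin{equation}\label{dens}
S_\asy(\rho)=\sup_{\mc F_E}\mc G_\asy(\rho,\cdot)
=\max_{\overline{\mc F}_\asy}\mc G_\asy(\rho,\cdot)\;.
\end{equation}

We have $g_E(p)=\log|E|+k(p/|E|)$, and $k$ is nonnegative and concave.
Put $c_E=2(A_E-A_\asy-\log|E|)$. For $\varphi\in\mc F_E$ the derivative
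$\varphi'$ has average $E_0$, so Jensen's inequality gives
\begin{equation}\label{jen}
0\le\mc G_E(\rho,\varphi)+c_E-\mc G_\asy(\rho,\varphi)
=\int_{-1}^1k(\varphi'/|E|)\,du\le\delta_E\;.
\end{equation}
Taking suprema over $\mc F_E$, we get
\begin{equation}\label{sand}
S_\asy\le S_E+c_E\le S_\asy+\delta_E\;.
\end{equation}

We claim that $\min S_\asy=0$. The constant $x_\asy=s'(\bar\rho_\asy)$
belongs to $\overline{\mc F}_\asy$, and by \eqref{rel}
$\mc G_\asy(\rho,x_\asy)=\int_{-1}^1s(\rho|\bar\rho_\asy)\,du\ge0$. Thus
$S_\asy\ge0$. The concave function
$x\mapsto(1-\bar\rho_\asy)x-\log(1+e^x)$ has derivative
$1-2\bar\rho_\asy$ at $x_\asy$. This number can be positive only if
$x_\asy=\varphi_+$, and negative only if $x_\asy=\varphi_-$. So $x_\asy$
maximizes that function on $[\varphi_-,\varphi_+]$, and
$S_\asy(\bar\rho_\asy)=\mc G_\asy(\bar\rho_\asy,x_\asy)=0$.

By Lemma~\ref{l:min}, $\min S_E=0$ as well. Taking minima in \eqref{sand}
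gives $0\le c_E\le\delta_E$, and therefore $|S_E-S_\asy|\le\delta_E$.

The functional $S_\asy$ is a supremum of lower semicontinuous functionals
on $\mc M$. If $\rho_E\to\rho$ in $\mc M$ as $E\to-\infty$, we thus have
$\liminf S_E(\rho_E)=\liminf S_\asy(\rho_E)\ge S_\asy(\rho)$. Along the
constant sequence, $S_E(\rho)\to S_\asy(\rho)$. These are the two
conditions which define $\Gamma$-convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asy} (ii)]
Let $\phi$ attain the maximum in \eqref{dens}. On
$[\varphi_-,\varphi_+]$ the second derivative of $-\log(1+e^x)$ is at
most $-\kappa$. Hence $\mc G_\asy(\rho,\cdot)+\frac\kappa2\|\cdot\|^2$ is
concave on the convex set $\overline{\mc F}_\asy$, and the maximality of
$\phi$ gives
\[
\frac\kappa2\|\varphi-\phi\|^2\le S_\asy(\rho)-\mc G_\asy(\rho,\varphi)\;,
\qquad\varphi\in\overline{\mc F}_\asy\;.
\]
In particular the maximizer is unique. For $\varphi=\phi_E$ the right
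hand side is at most $\delta_E$, since \eqref{jen} and \eqref{sand} give
$\mc G_\asy(\rho,\phi_E)\ge S_E(\rho)+c_E-\delta_E
\ge S_\asy(\rho)-\delta_E$.
\end{proof}

\end{document}
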